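\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\pra}[1]{(\!(#1)\!)}
\newcommand{\gw}[1]{\langle #1 \rangle}

\title{\Large\bf A short geometric proof of the presentation of \\[2mm]
the torus-equivariant quantum $K$-theory ring \\[2mm]
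of flag manifolds of type $A$%
\footnote{Key words and phrases: quantum $K$-theory, Gromov--Witten variety,
divisor axiom, unirationality. \newline
2020 Mathematics Subject Classification: Primary 14M15, 14N35; Secondary 14M20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the Maeno--Naito--Sagaki presentation of the torus-equivariant quantum
$K$-theory ring of the full flag manifold of type $A$ from the definition of the
quantum product and standard properties of Gromov--Witten varieties.
The main step is to observe that rescaling one coordinate retracts a two-point
Gromov--Witten variety rationally onto a general Pl\"ucker hyperplane section,
so that this section is again unirational.
This proves the quantum $K$-theoretic divisor axiom for these manifolds,
and the presentation then follows from a three-term recurrence.
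Semi-infinite flag manifolds, Chevalley formulas, and $J$-functions are not used.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Fix $n \ge 1$, and let $X = Fl_{n+1}$ be the manifold of full flags in $\BC^{n+1}$,
with tautological bundles
$0 = \CU_0 \subset \CU_1 \subset \cdots \subset \CU_{n+1} = X \times \BC^{n+1}$.
Let $H \subset SL_{n+1}(\BC)$ be the diagonal torus, $R(H)$ its representation ring, and
$\be^{\eps_1},\dots,\be^{\eps_{n+1}} \in R(H)$ the classes of the coordinate lines.
The quantum $K$-theory ring $QK_H(X)$ of Givental \cite{Giv} and Lee \cite{Lee}
is a deformation of $K_H(X)$ over $R(H)\bra{Q} = R(H)\bra{Q_1,\dots,Q_n}$.
Our aim is to give a short proof of its presentation by generators and relations,
which is due to Maeno, Naito, and Sagaki \cite[Theorem~6.1]{MNS};
the non-equivariant case was settled earlier in \cite{LNS}.

Several proofs are known. The original one combines Kato's isomorphism \cite{Kat}
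between $QK_H(X)$ and the $K$-group of the semi-infinite flag manifold with an
inverse Chevalley formula. Brahma, Huang, Ikeda, Kouno, and Yamaguchi \cite{BHIKY}
obtain the relations more quickly, from the same isomorphism and a formula of
Naito and Sagaki for line bundles of minuscule weight.
The proof in \cite[Appendix~A]{AHMOX}, which follows \cite{ACT}, rests on the
Toda difference equation for the $J$-function \cite{GL} and on the reconstruction
results of \cite{IMT}. Huq-Kuruvilla \cite{HK} uses an abelian/non-abelian
correspondence.

The work closest to ours is that of Gu, Mihalcea, Sharpe, Xu, Zhang, and Zou
\cite{GMSXZZ1}. They showed that the ``quantum $K$ Whitney relations'' for $X$,
which yield the presentation (see \cite[Proposition~4.1]{AHMOX}), follow from a
divisor axiom conjectured by Buch and Mihalcea.
That axiom was later proved by Lenart, Naito, Sagaki, and Xu \cite{LNSX} by means of
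the quantum $K$-Chevalley formula and quantum Lakshmibai--Seshadri paths, so this
route also depends on Kato's isomorphism. Geometric proofs of the axiom were known
for some other spaces, such as cominuscule varieties \cite{BCMP2} and incidence
varieties \cite{Xu}.

The new ingredient in this paper is a direct geometric proof of the divisor axiom
for $X$. Let $\gw{a,b,c}_d$ denote the $3$-point $K$-theoretic Gromov--Witten invariant
of degree $d = (d_1,\dots,d_n)$. The nontrivial case of the axiom is equivalent to
the following (see Proposition~\ref{prop:vanish}).

\begin{iprop} \label{iprop1}
If $d_k > 0$, then $\gw{a,b,[\det \CU_k]}_d = 0$ for all $a,b \in K_H(X)$.
\end{iprop}

The reason is as follows. For opposite Schubert classes $a$ and $b$, this invariant is
the Euler characteristic of $\CO(-1)$ on a unirational $H$-variety $Z$ that maps
to $\BP(\bigwedge^k \BC^{n+1})$. Rescaling one coordinate of $\BC^{n+1}$ acts on
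$\bigwedge^k \BC^{n+1}$ with weights $0$ and $1$, and so a general orbit in $Z$ meets
a general hyperplane section exactly once. Hence the section is unirational too, and
$\CO(-1)$ has no cohomology.

Now set $L_k := [\CU_k/\CU_{k-1}]$ and $\Lambda_k := \sum_p y^p [\bigwedge^p \CU_k]$,
and adopt the conventions $Q_0 = Q_{n+1} = 0$ and $\Lambda_{-1} = 0$.
From Proposition~\ref{iprop1} we obtain the Whitney relations in the following form
(see Proposition~\ref{prop:rec}).

\begin{iprop} \label{iprop2}
For $0 \le k \le n$, we have in $QK_H(X)[y]$
\[
(1-Q_k)(\Lambda_{k+1}-\Lambda_k) = y\,L_{k+1} \star (\Lambda_k - Q_k \Lambda_{k-1}).
\]
\end{iprop}

To state the main result, write $[k] := \{1,\dots,k\}$ and $\eps_J := \sum_{j \in J}\eps_j$.
Let $\CI^Q$ be the ideal of $R(H)\bra{Q}[x_1,\dots,x_{n+1}]$ with the $n+1$ generators
\begin{equation} \label{eq:gens}
\sum_{\substack{J \subset [n+1] \\ |J| = l}} \
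\prod_{\substack{j \in J \\ j+1 \notin J}} (1-Q_j) \prod_{j \in J} (1-x_j)
\ - \sum_{\substack{J \subset [n+1] \\ |J| = l}} \be^{\eps_J},
\qquad 1 \le l \le n+1.
\end{equation}
Solving the recurrence above gives the presentation (see Theorem~\ref{thm:main});
note that $L_j$ is the class written $[\CO_{Fl_{n+1}}(-\eps_j)]$ in \cite{MNS}.

\begin{ithm} \label{ithm3}
The assignment $(1-Q_j)(1-x_j) \mapsto L_j$, $1 \le j \le n+1$, defines an isomorphism
of $R(H)\bra{Q}$-algebras from $R(H)\bra{Q}[x_1,\dots,x_{n+1}]/\CI^Q$ onto $QK_H(X)$.
\end{ithm}

The passage from Proposition~\ref{iprop1} to Proposition~\ref{iprop2} follows the plan
of \cite[Section~6]{GMSXZZ1}, except that a chain of lines replaces their computation
with Demazure operators. The use of Nakayama's lemma in the last step goes back to
Siebert and Tian \cite{ST}, and to \cite{GMSZ,GMSXZZ2} in quantum $K$-theory.
We prove both steps in full. Apart from classical material and the definition of
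$QK_H(X)$, we quote only Facts~\ref{fact:GW} and \ref{fact:ratsing} below, neither of
which involves the quantum product or is special to type $A$.

\section{Basics.}
\label{sec:basics}

We work over $\BC$, and set $A := R(H)\bra{Q}$ and $\Fq := (Q_1,\dots,Q_n) \subset A$.
The tensor product in $K_H(X)$ is written by juxtaposition, the quantum product by $\star$,
and the $H$-equivariant Euler characteristic by $\chi$.

\subsection{Tautological bundles and Schubert varieties.}

Let $L_k$ and $\Lambda_k$ be as in the introduction, and set $D_k := [\det \CU_k]$.
For $0 \le k \le n$, we have
\begin{equation} \label{eq:classical}
\Lambda_{k+1} - \Lambda_k = y L_{k+1}\Lambda_k, \qquad D_{k+1} = L_{k+1} D_k ;
\end{equation}
also, $\Lambda_0 = D_0 = 1$ and $\Lambda_{n+1} = \prod_{i=1}^{n+1}(1+y\be^{\eps_i})$. Put
\[
\CA := \bigl\{ (m_1,\dots,m_{n+1}) \in \BZ^{n+1} \mid 0 \le m_j \le n+1-j \bigr\}.
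\]
Since $X$ is a tower of projective bundles, the monomials
$L_1^{m_1} \cdots L_{n+1}^{m_{n+1}}$, $m \in \CA$, form an $R(H)$-basis of $K_H(X)$.

For any Borel subgroup containing $H$, the classes $[\CO_\Omega]$ of its Schubert varieties
(the irreducible closed subvarieties that it preserves) also form an $R(H)$-basis.
Two Schubert varieties are called \emph{opposite} if they belong to opposite Borel
subgroups containing $H$. The pairing $\chi(X,ab)$ on $K_H(X)$ is perfect.

\subsection{The quantum $K$-theory ring.}

The degree of a curve in $X$ is the vector $d \in \BZ_{\ge 0}^n$, where $d_k$ is the degree
of $\det \CU_k^{\ast}$ on the curve. We set $d_0 = d_{n+1} = 0$ and $Q^d := \prod_k Q_k^{d_k}$.
Varying only the $k$-th subspace of a flag gives a line in $X$, whose degree
$\alpha_k^\vee$ is the $k$-th unit vector.

Let $M_d$ be the moduli space of $3$-pointed genus-zero stable maps to $X$ of degree $d$.
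It is an irreducible projective variety with rational singularities \cite{FP,KP}, and $M_0 = X$.
Using the evaluation maps $\ev_i : M_d \to X$, one defines the symmetric trilinear form
\[
\gw{a,b,c}_d := \chi(M_d,\ \ev_1^{\ast}a \cdot \ev_2^{\ast}b \cdot \ev_3^{\ast}c) \in R(H),
\qquad a,b,c \in K_H(X).
\]
The $A$-module $QK_H(X) := K_H(X) \otimes_{R(H)} A$ carries the $A$-bilinear pairing
and product given by
\begin{equation} \label{eq:def}
\pra{a,b} = \sum_d Q^d \gw{a,b,1}_d, \qquad
\pra{a \star b, c} = \sum_d Q^d \gw{a,b,c}_d .
\end{equation}
The pairing is perfect, since it is so modulo $\Fq$. The product is commutative and
associative with unit $1$, and reduces to the tensor product modulo $\Fq$ \cite{Giv,Lee}.

\begin{lem} \label{lem:move}
Let $0 \le k \le n+1$. If $d_k = 0$, then a factor $\Lambda_k$ or $D_k$ can be moved from
any entry of $\gw{\cdot,\cdot,\cdot}_d$ to any other.
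\end{lem}

\begin{proof}
The $k$-th subspace is constant along every stable map of degree $d$. Hence the three
subbundles $\ev_i^{\ast}\CU_k$ of $M_d \times \BC^{n+1}$ coincide.
\end{proof}

\subsection{Gromov--Witten varieties and rational singularities.}

For Schubert varieties $\Omega$ and $\Omega'$, set
$M_d(\Omega,\Omega') := \ev_1^{-1}(\Omega) \cap \ev_2^{-1}(\Omega')$.
Unirational varieties are understood to be nonempty and irreducible.

\begin{fact}[{\cite[Corollaries~3.1 and 3.3]{BCMP1}}] \label{fact:GW}
If $\Omega$ and $\Omega'$ are opposite, then $M_d(\Omega,\Omega')$ is either empty or
a unirational variety with rational singularities.
\end{fact}

\begin{fact} \label{fact:ratsing}
Let $Z$ be a projective variety with rational singularities.
\begin{enumerate}
\item[\rm (1)] For any morphism $Z \to \BP^N$, the scheme-theoretic preimage of a general
hyperplane is reduced and has rational singularities {\rm\cite[Theorem~2.5]{BCMP1}}.
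\item[\rm (2)] If $Z$ is unirational, then $H^0(Z,\CO_Z) = \BC$ and $H^i(Z,\CO_Z) = 0$
for $i > 0$ {\rm(}apply {\rm\cite[Corollary~4.18]{Deb}} to a resolution of $Z${\rm)}.
\end{enumerate}
\end{fact}

Opposite Schubert varieties $\Omega,\Omega'$ are in general position. By Kleiman's
transversality theorem, the preimage of $\Omega \times \Omega'$ in $M_d$ is therefore reduced
and of the expected codimension. Since $M_d$ and $\Omega \times \Omega'$ are Cohen--Macaulay,
no higher Tor sheaves occur, and we get the usual formula (cf.\ \cite[Section~4]{BM})
\begin{equation} \label{eq:GW}
\gw{[\CO_\Omega],[\CO_{\Omega'}],c}_d = \chi(M_d(\Omega,\Omega'),\ \ev_3^{\ast}c).
\end{equation}
Let us say that two subsets of $X$ are \emph{joined in degree $d$} if both meet the image of
one genus-zero stable map of degree $d$. By Facts~\ref{fact:GW} and \ref{fact:ratsing}\,(2),
\begin{equation} \label{eq:01}
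\gw{[\CO_\Omega],[\CO_{\Omega'}],1}_d =
\begin{cases}
1 & \text{if $\Omega$ and $\Omega'$ are joined in degree $d$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}

\section{A vanishing result for Gromov--Witten invariants.}
\label{sec:vanish}

The following lemma is the main point of the paper. Here $\BP(W)$ denotes the space of
lines in $W$.

\begin{lem} \label{lem:key}
Let $\BC^{\ast}$ act on a finite-dimensional vector space $W = W_0 \oplus W_1$ by
$t \cdot (w_0+w_1) = w_0 + t w_1$. Let $Z$ be a unirational projective $\BC^{\ast}$-variety
with rational singularities, and $\phi : Z \to \BP(W)$ an equivariant morphism whose image is
not pointwise fixed. Then $H^i(Z,\phi^{\ast}\CO(-1)) = 0$ for all $i$.
\end{lem}

\begin{proof}
Take a general linear form $\xi = \xi_0 + \xi_1 \in W_0^{\ast} \oplus W_1^{\ast}$, and regard
$\xi_0$ and $\xi_1$ as sections of $\phi^{\ast}\CO(1)$; both are nonzero by the assumption on $\phi$.
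By Fact~\ref{fact:ratsing}\,(1), the divisor $Z_\xi := \{\xi = 0\} \subset Z$ has rational singularities.
We claim that it is unirational.

On the dense $\BC^{\ast}$-stable open set $U := \{\xi_0 \xi_1 \ne 0\} \subset Z$, the function
$h := -\xi_1/\xi_0$ satisfies $h(t \cdot p) = t\,h(p)$, and $Z_\xi \cap U = \{h = 1\}$. Therefore,
\[
U \longrightarrow Z_\xi \cap U, \qquad p \longmapsto h(p)^{-1} \cdot p,
\]
is a surjective morphism, and so $Z_\xi \cap U$ is unirational.

It remains to see that $Z_\xi \setminus U = \{\xi_0 = \xi_1 = 0\}$ contains no component of $Z_\xi$.
For a given $p \in Z$, the equations $\xi_0(p) = \xi_1(p) = 0$ impose two independent linear
conditions on $\xi$ if $\phi(p)$ is not fixed, and one condition otherwise.
The second case occurs only on a proper closed subset of $Z$. Hence the solutions $(p,\xi)$ form
a subset of codimension at least $2$ in $Z \times W^{\ast}$, and for general $\xi$ the set
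$Z_\xi \setminus U$ is empty or of codimension at least $2$ in $Z$. The claim follows.

By Fact~\ref{fact:ratsing}\,(2), restriction $H^i(Z,\CO_Z) \to H^i(Z_\xi,\CO_{Z_\xi})$ is now an
isomorphism for every $i$. The exact sequence
$0 \to \phi^{\ast}\CO(-1) \to \CO_Z \to \CO_{Z_\xi} \to 0$ proves the lemma.
\end{proof}

\begin{prop} \label{prop:vanish}
If $d_k > 0$, then $\gw{a,b,D_k}_d = 0$ for all $a,b \in K_H(X)$.
\end{prop}

\begin{proof}
By linearity, we may take $a = [\CO_\Omega]$ and $b = [\CO_{\Omega'}]$ with $\Omega,\Omega'$ opposite,
and we may assume that $Z := M_d(\Omega,\Omega')$ is nonempty.
Let $W := \bigwedge^k \BC^{n+1}$, let $\pi : X \to \BP(W)$ be the Pl\"ucker map of the $k$-th subspace,
and set $\phi := \pi \circ \ev_3 : Z \to \BP(W)$. Then $\phi^{\ast}\CO(-1) = \ev_3^{\ast}\det\CU_k$.

Choose a stable map $f : C \to X$ in $Z$. Since $d_k > 0$, the map $\pi \circ f$ is not constant.
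If we move the third marked point to any other smooth unmarked point of $C$ and stabilize,
then we remain in $Z$. Hence $\phi(Z)$ is infinite.

For $1 \le i \le n+1$, consider the action of $\BC^{\ast}$ on $\BC^{n+1}$ that rescales the $i$-th
coordinate. It preserves $\Omega$ and $\Omega'$, and so acts on $Z$, with $\phi$ equivariant;
its weights on $W$ are $0$ and $1$. The only points of $\BP(W)$ fixed by all these $n+1$ actions
are the finitely many coordinate points. Thus one of the actions does not fix $\phi(Z)$ pointwise.
By Fact~\ref{fact:GW} and Lemma~\ref{lem:key}, all cohomology groups of $\ev_3^{\ast}\det\CU_k$
on $Z$ vanish, and \eqref{eq:GW} gives the result.
\end{proof}

\section{An identity for the tautological bundles.}
\label{sec:identity}

We need one family of two-point invariants (cf.\ \cite[Section~6]{GMSXZZ1}).

\begin{lem} \label{lem:two}
Let $0 \le k \le n$, and let $j$ be the largest integer with $0 \le j \le k$ and $d_j = 0$.
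Then $\gw{\Lambda_k,c,1}_d = \gw{\Lambda_j,c,1}_0$ for all $c \in K_H(X)$.
\end{lem}

\begin{proof}
Both sides are polynomials in $y$ of degree at most $n$ over the domain $R(H)$.
It suffices to compare them at the $n+1$ distinct values $y = -\be^{-\eps_i}$.
Fix $i$, let $E \subset \BC^{n+1}$ be the $i$-th coordinate hyperplane, and set
\[
Y_m := \{ V_\bullet \in X \mid V_m \subset E \}, \qquad 0 \le m \le n.
\]
This is a smooth irreducible subvariety of codimension $m$, cut out by the map
$\CU_m \to \BC^{n+1}/E$. The Koszul complex shows that $[\CO_{Y_m}]$ is the value of
$\Lambda_m$ at $y = -\be^{-\eps_i}$. Also, the $Y_m$ are Schubert varieties for a Borel subgroup
that contains $H$ and preserves $E$. Let $c$ run over the Schubert classes for the opposite
Borel subgroup. By \eqref{eq:01}, it is enough to show that a flag $V_\bullet$ is joined to $Y_k$
in degree $d$ if and only if $V_\bullet \in Y_j$.

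The ``only if'' part holds because $Y_k \subset Y_j$ and the $j$-th subspace is constant along a
curve of degree $d$. For the ``if'' part, observe that for $1 \le m \le n$, every flag
$V'_\bullet \in Y_{m-1}$ lies on a line of degree $\alpha_m^\vee$ that meets $Y_m$.
Indeed, $V'_{m+1} \cap E$ contains $V'_{m-1}$ and has dimension at least $m$, so $V'_m$ can be
moved into $E$. Hence a chain of lines of degrees $\alpha_{j+1}^\vee,\dots,\alpha_k^\vee$ leads
from $V_\bullet \in Y_j$ to $Y_k$. Since $d_{j+1},\dots,d_k > 0$, we can attach further lines to
this chain to make its degree equal to $d$.
\end{proof}

\begin{prop} \label{prop:rec}
For $0 \le k \le n$, we have in $QK_H(X)[y]$
\begin{equation} \label{eq:rec}
(1-Q_k)(\Lambda_{k+1}-\Lambda_k) = y\,L_{k+1} \star (\Lambda_k - Q_k\Lambda_{k-1}).
\end{equation}
\end{prop}

\begin{proof}
We first prove that
\begin{equation} \label{eq:recD}
D_k \star (\Lambda_{k+1}-\Lambda_k) = y\,D_{k+1} \star (\Lambda_k - Q_k\Lambda_{k-1}).
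\end{equation}
By \eqref{eq:def}, this amounts to showing that for all $d$ and all $c \in K_H(X)$,
\begin{equation} \label{eq:coef}
\gw{D_k,\Lambda_{k+1}-\Lambda_k,c}_d
= y\gw{D_{k+1},\Lambda_k,c}_d - y\gw{D_{k+1},\Lambda_{k-1},c}_{d-\alpha_k^\vee},
\end{equation}
where the last term is absent if $d_k = 0$. There are three cases.

\smallskip\noindent
{\bf Case 1: $d_k = 0$.} By \eqref{eq:classical} and Lemma~\ref{lem:move}, the left-hand side is
\[
y\gw{D_k,L_{k+1}\Lambda_k,c}_d = y\gw{L_{k+1}D_k,\Lambda_k,c}_d = y\gw{D_{k+1},\Lambda_k,c}_d ,
\]
where the first equality is obtained by interchanging the factors $D_k$ and $\Lambda_k$ and then
the first two entries.

\smallskip\noindent
{\bf Case 2: $d_k > 0$ and $d_{k+1} > 0$.} All three terms vanish by Proposition~\ref{prop:vanish}.

\smallskip\noindent
{\bf Case 3: $d_k > 0$ and $d_{k+1} = 0$.} The left-hand side vanishes by
Proposition~\ref{prop:vanish}. By Lemma~\ref{lem:move}, the right-hand side is
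\[
y\gw{\Lambda_k,D_{k+1}c,1}_d - y\gw{\Lambda_{k-1},D_{k+1}c,1}_{d-\alpha_k^\vee}.
\]
In Lemma~\ref{lem:two}, the pairs $(k,d)$ and $(k-1,d-\alpha_k^\vee)$ give the same $j$, namely
the largest $j < k$ with $d_j = 0$. Hence the two terms cancel.

\smallskip
This proves \eqref{eq:recD}. Its coefficient of $y$ reads $D_k \star L_{k+1} = (1-Q_k)D_{k+1}$.
Multiplying \eqref{eq:recD} by $1-Q_k$ and substituting this equality, we obtain the quantum
product of $D_k$ with \eqref{eq:rec}. Finally, $D_k$ is invertible modulo $\Fq$, and hence is
invertible in the $\Fq$-adically complete ring $QK_H(X)$. This proves the proposition.
\end{proof}

\section{Presentation of $QK_H(Fl_{n+1})$.}
\label{sec:presentation}

Set $z_j := 1-x_j$, so that $A[x_1,\dots,x_{n+1}] = A[z]$. For $0 \le k \le n+1$, define
\[
F_k := \sum_{J \subset [k]} y^{|J|}
\prod_{\substack{j \in J \\ j+1 \notin J}} (1-Q_j) \prod_{j \in J} z_j \ \in A[z][y],
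\]
and put $F_{-1} := 0$. Let $f_l$ be the coefficient of $y^l$ in $F_{n+1}$, and let $e_l$ be the
$l$-th elementary symmetric polynomial. The generators \eqref{eq:gens} of $\CI^Q$ are
$f_l - e_l(\be^{\eps_1},\dots,\be^{\eps_{n+1}})$ for $1 \le l \le n+1$.

\begin{lem} \label{lem:span}
The monomials $z^m$, $m \in \CA$, span $A[z]/\CI^Q$ over $A$.
\end{lem}

\begin{proof}
Let $A[z]_r$ be the finitely generated $A$-module of homogeneous polynomials of degree $r$ in $z$.
We have $f_l \in A[z]_l$ and $f_l \equiv e_l(z)$ modulo $\Fq$. It is classical that the $z^m$,
$m \in \CA$, span $\BZ[z]/(e_1,\dots,e_{n+1})$. Therefore, the equality
\[
A[z]_r = \sum_{m \in \CA,\ |m| = r} A z^m + \sum_{l=1}^{n+1} f_l\,A[z]_{r-l}
\]
holds modulo $\Fq$. Since $\Fq$ lies in the Jacobson radical of $A$, it holds exactly, by
Nakayama's lemma. Modulo $\CI^Q$, each $f_l$ is a constant, so the elements of the second sum are
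congruent to polynomials of degree less than $r$. The lemma follows by induction on $r$.
\end{proof}

\begin{thm} \label{thm:main}
The $A$-algebra homomorphism $\psi : A[z] \to QK_H(X)$ defined by
$\psi((1-Q_j)z_j) = L_j$, $1 \le j \le n+1$, induces an isomorphism
$A[z]/\CI^Q \xrightarrow{\ \sim\ } QK_H(X)$.
\end{thm}

\begin{proof}
For $0 \le k \le n$, the difference $F_{k+1}-F_k$ is the sum of the terms with $k+1 \in J$.
Separating them according to whether $k \notin J$ or $k \in J$, we find for $k \ge 1$ that
\[
F_{k+1}-F_k = y(1-Q_{k+1})z_{k+1}\left(F_{k-1} + \frac{F_k-F_{k-1}}{1-Q_k}\right),
\]
while $F_1 - F_0 = y(1-Q_1)z_1$. Thus, for $0 \le k \le n$,
\[
(1-Q_k)(F_{k+1}-F_k) = y(1-Q_{k+1})z_{k+1}\,(F_k - Q_kF_{k-1}).
\]
Under $\psi$, this becomes the recurrence \eqref{eq:rec}. Since $F_0 = 1 = \Lambda_0$ and the
$1-Q_k$ are units, we get $\psi(F_k) = \Lambda_k$ for all $k$. In particular,
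$\psi(F_{n+1}) = \prod_{i}(1+y\be^{\eps_i})$, which means that $\psi(\CI^Q) = 0$.

Modulo $\Fq$, the elements $\psi(z^m)$, $m \in \CA$, reduce to the basis
$L_1^{m_1}\cdots L_{n+1}^{m_{n+1}}$ of $K_H(X)$. Their transition matrix to this basis therefore
has determinant in $1+\Fq$, and so they form an $A$-basis of $QK_H(X)$.
By Lemma~\ref{lem:span}, the induced map on $A[z]/\CI^Q$ sends a spanning family to a basis.
Hence it is an isomorphism.
\end{proof}

\end{document}
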